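# Optimal Adaptive Relaying for Streaming Erasure Codes under Sliding-Window Erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactive applications need packets to cross a relay within a fixed deadline despite losses. We study the three-node network whose two hops erase at most $N_1$ and $N_2$ packets in every window of $T+1$ slots, with decoding deadline $T$. When $N_2>N_1$ and the second hop is the bottleneck, the capacity with a relay that may react to the erasures it observes has been an open problem. For $T+1\ge N_2+3(N_1+1)^2$, we show that it equals $1-N_2/(T+1-\gamma)$, where $\gamma$ is at most $\max_g \frac{N_1+1-g}{1+N_2/g}$ and at least the same expression with $N_2/g$ rounded up. A non-adaptive relay has $\gamma=N_1$.

The capacity is thus determined exactly whenever a maximizing $g$ divides $N_2$. This covers every $N_2>N_1$ when $N_1\le 2$, and infinitely many $N_2$ for each $N_1$. In the remaining cases the two bounds on $\gamma$ differ by less than 25%. The codes are explicit, with field size $T+1$ and polynomial packet size. The results carry over to classes of multi-access and multi-hop networks.

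**Index Terms:** Streaming, low latency, adaptive relaying, forward error correction, packet erasure channel, capacity.

## I. Introduction

Video calls, cloud games and remote control produce a packet every few milliseconds, and a packet that misses its deadline is useless. When the round-trip time is comparable to the deadline, retransmission comes too late and losses must be repaired by forward error correction. Codes that guarantee recovery within a fixed delay are called streaming codes, and they are well understood on a single link [2]–[4]. If at most $N$ packets are erased in every $T+1$ slots and the deadline is $T$, the capacity is
$$C(T,N)=\frac{T+1-N}{T+1}.$$
We use this notation for real $T$ as well.

Traffic often passes through a gateway that can decode and re-encode it. Fong et al. [5] introduced the corresponding three-node network, with $N_1$ erasures on the first hop and $N_2$ on the second. They achieved the rate
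$$\min\{C(T-N_2,N_1),\ C(T-N_1,N_2)\},$$
which is optimal if the relay's output does not depend on the erasures it has seen. The first term bounds every code, so this settles the case $N_2\le N_1$. The second term does not bound an *adaptive* relay, and higher rates are possible when $N_2>N_1$ [6], [7].

Facenda et al. [1] extended the theory to two sources but kept the relay non-adaptive. One reason they give is that optimal adaptive codes were unknown even for one source. This paper takes up that single-source question.

The answer has the form $C(T-\gamma,N_2)$. A non-adaptive relay gives up $N_1$ slots of the deadline to the first hop. An adaptive relay gives up only a fractional amount $\gamma$, close to $(N_1+1)^2/(4N_2)$ when $N_2$ is large.

### A. Related Works and Applications

The best previous rate is that of Krishnan et al. [6] and Facenda et al. [7]:
$$\min\left\{C(T-N_2,N_1),\ \frac{T+1-N_2}{T+1+\sum_{i=1}^{N_1}\frac{i}{T+1-N_2-i}}\right\}. \tag{1}$$
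Their relay protects each message separately, at a rate chosen from the erasures that the message suffered. The paper [7] also gives an upper bound as an optimization problem, which it evaluates heuristically. A capacity result for a special case with an almost reliable first hop is reported in [8]. The scheme of [9] gives up some of the rate (1) in exchange for shorter packets.

Longer relay chains are studied in [10], and burst erasures in [11]–[13]. Our relay must schedule its transmissions without knowing future arrivals, a difficulty also met in [14] for messages of variable size.

We borrow several ingredients:

- the diagonally interleaved first-hop code of [5];
- the use of overlapping short block codes, as in [3];
- a header reporting first-hop erasures, as in [7], [10];
- the converse idea of [7], that first-hop erasures make room for extra second-hop erasures;
- Glover's greedy matching rule [15].

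What is new is the relay's schedule, the inequality that controls it (Lemma 3), and the explicit erasure patterns that match it.

## II. System Model and Main Results

Intervals denote sets of integers, and $x^+=\max(x,0)$. We assume $N_1,N_2\ge1$ and $T\ge N_1+N_2$.

**Definition 1.** An $(n_1,n_2,k,T)_{\mathbb F}$-streaming code acts as follows in each slot $t\ge0$.

- The source obtains a message $\mathbf s_t\in\mathbb F^k$ and sends a packet in $\mathbb F^{n_1}$ that is a function of $\mathbf s_0,\dots,\mathbf s_t$.
- The relay observes this packet or an erasure. In the same slot it sends a packet in $\mathbb F^{n_2}$ that is a function of all its observations so far.
- The destination observes the relay's packet or an erasure. At time $t+T$ it outputs an estimate of $\mathbf s_t$.

All functions may be nonlinear and may vary with time. The rate is $k/\max(n_1,n_2)$.

**Definition 2.** A set of slots is *$N$-admissible* if any $T+1$ consecutive slots contain at most $N$ of its elements.

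**Definition 3.** A code is *$(N_1,N_2)$-achievable* if every estimate is correct whenever the first hop erases an $N_1$-admissible set and the second hop erases an $N_2$-admissible set. The capacity $\mathsf C$ is the supremum of the rates of such codes.

**Remark 1.** The papers [1], [5], [7] first bound the total number of erasures, and [5], [7] then extend their guarantees to sliding windows. We take the sliding window as the definition, because losses on a real link recur. Our codes also work in the bounded-total model. Our upper bound uses recurring first-hop erasures and is not claimed for that model.

In the proofs we abbreviate
$$A=N_1,\qquad N=N_2,\qquad W=T+1,\qquad L=W-N.$$
We write $\rho(t)$ for the latest slot at or before $t$ that is not erased on the first hop.

### A. Main contributions

With $g$ ranging over integers, define
$$\overline\gamma=\max_{1\le g\le N_1}\frac{N_1+1-g}{1+N_2/g},\qquad \underline\gamma=\max_{1\le g\le N_1}\frac{N_1+1-g}{1+\lceil N_2/g\rceil}.$$

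**Theorem 1.** For all parameters, $\mathsf C\le C(T-\underline\gamma,N_2)$.

**Theorem 2.** If $N_2>N_1$ and $T+1\ge N_2+3(N_1+1)^2$, then
$$\mathsf C\ge C(T-\overline\gamma,N_2).$$
This rate is approached by explicit codes over any field with at least $T+1$ elements.

The two bounds differ only by a ceiling, which gives the following.

**Corollary 1.** Assume the hypotheses of Theorem 2.

1. If some maximizer $g$ in the definition of $\overline\gamma$ divides $N_2$, then $\mathsf C=C(T-\overline\gamma,N_2)$.
2. For $N_1\in\{1,2\}$ and every $N_2>N_1$,
$$\mathsf C=1-\frac{N_2}{T+1-\frac{N_1}{N_2+1}}.$$
3. The condition in part 1 holds for $N_1\in\{3,4\}$ and every even $N_2$. For any $N_1$, it holds for all sufficiently large multiples $N_2$ of $\lfloor (N_1+1)/2\rfloor$.
4. In all cases $\mathsf C=C(T-\gamma,N_2)$ for some $\gamma$ with
$$\Big(1-\frac{N_1-1}{2(N_1+N_2)}\Big)\overline\gamma\le\gamma\le\overline\gamma.$$

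## III. Upper bound

A message generated during a first-hop outage cannot leave the relay until the outage ends. Windows that begin inside an outage may therefore hold extra second-hop erasures. The next lemma makes this idea of [7] precise.

**Lemma 1.** Let $E_1$ be $A$-admissible. Let $E_2$ be a set of slots with density $\delta$ such that $|E_2\cap[y,y+T]|\le N$ for every $y\ge0$ outside $E_1$. Then every $(A,N)$-achievable code has $k/n_2\le1-\delta$.

*Proof.* Let the first hop erase $E_1$. Take two message sequences that first differ at time $t$, and let $y$ be the first slot at or after $t$ outside $E_1$. Before $y$ the relay has the same observations in both cases, so it sends the same packets.

The set $E_2\cap[y,t+T]$ has at most $N$ elements, so the second hop may erase exactly this set. The destination must still distinguish the two sequences by time $t+T$. Hence the relay's packets differ in some slot of $[y,t+T]\setminus E_2$.

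It follows that the relay's packets in $[0,t+T]\setminus E_2$ determine $\mathbf s_0,\dots,\mathbf s_t$. Thus $k(t+1)\le n_2\,|[0,t+T]\setminus E_2|$. Let $t\to\infty$. ∎

We now construct the patterns. The second hop erases $N$ packets about once every $W$ slots. Each first-hop burst allows $g$ of these erasures to move earlier, and after all $N$ have moved the process repeats.

*Proof of Theorem 1.* Fix $1\le g\le A$ and put
$$m=\lceil N/g\rceil,\quad \sigma=A+1-g,\quad c_r=\min(rg,N),\quad P=(m+1)W-\sigma.$$
Define
$$\begin{aligned}
D_r&=rW+[c_r+2-\sigma,\ c_{r+1}], && 0\le r<m,\\
B_r&=rW+\big([1-\sigma,\ c_r-\sigma]\cup[c_r+1,\ N]\big), && 0\le r\le m.
\end{aligned}$$
Let $E_1$ be the union of the $D_r$ and $E_2$ the union of the $B_r$, both repeated with period $P$. We check the hypotheses of Lemma 1 on all of $\mathbb Z$ and then discard the negative slots.

Each burst $D_r$ has at most $g-1+\sigma=A$ slots. Within a period, consecutive bursts start $W+g$ slots apart. Across periods they start $2W-\sigma-c_{m-1}\ge W$ slots apart. So for each $i\le A$, a window contains the $i$th slot of at most one burst, and $E_1$ is $A$-admissible.

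Each $B_r$ has $N$ elements. Since $W\ge N+\sigma$, the sets $B_0,\dots,B_m,B_0+P$ occur in this order, and $B_0+P=B_m+W$.

The $j$th element of $B_{r+1}$ exceeds that of $B_r$ by $W$, unless $c_r<j\le c_{r+1}$. In that case the difference is $W-\sigma$, and the slot $rW+j$ lies in $D_r$ together with its $\sigma-1$ predecessors. The increasing enumeration $(\epsilon_i)$ of $E_2$ therefore satisfies
$$\epsilon_{i+N}\ge\rho(\epsilon_i)+W\quad\text{for all } i.$$

Let $y\notin E_1$, and let $\epsilon_i$ be the first element of $E_2$ at or after $y$. Then $\rho(\epsilon_i)\ge y$, so $\epsilon_{i+N}>y+T$. Lemma 1 applies with
$$\delta=\frac{(m+1)N}{P}=\frac{N}{W-\sigma/(m+1)}.$$
Optimizing over $g$ completes the proof. ∎

## IV. Anchored blocks and the relay clock

The relay will send many overlapping MDS blocks. Each block is tied to an unerased slot $y$, called its *anchor*. It ends at $y+T$ and carries only symbols of messages generated at or after $y$.

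Every block costs $N$ parity symbols, so the relay wants few blocks. Too few blocks leave part of its packets idle. We balance the two costs by starting blocks according to a clock that slows down during erasures.

In Sections IV and V we assume only
$$N\ge A-1,\qquad L\ge3(A+1)^2. \tag{2}$$
Put
$$\gamma=\overline\gamma,\qquad \kappa=\gamma/A,\qquad M=W-\gamma,\qquad K=M-N.$$
The definition of $\overline\gamma$ gives $0<\kappa<1$ and $N\gamma\le(A+1)^2/4$. The target rate is $K/M$.

### A. The clock

Extend time to the negative integers, with zero messages and no erasures there. Let $E$ be the first-hop erasure set, and write $e(a,b]=|E\cap(a,b]|$.

A *cell* is an unerased slot $a$ together with the maximal run of $b\ge0$ erased slots that follows it. On this cell define $d(a+i)=i-b/2$ for $0\le i\le b$. The *clock* is
$$\tau(t)=t-\kappa\,e(-\infty,t]-(1-\kappa)\,d(t).$$
In words, an unerased slot is worth $1$ and an erased slot is worth $1-\kappa$. The value of each erased run is credited half to the slot before it and half to the slot after it.

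Define also
$$o_t=\tau(t)-\tau(t-1),\qquad z_t=A-e(t-W,t]\ge0,\qquad x_t=M-\tau(t)+\tau(t-W).$$

**Lemma 2.**

(a) If $t\in E$, then $o_t=0$. Otherwise $o_t=1+(1-\kappa)(b^-+b^+)/2\le1+A/2$, where $b^-$ and $b^+$ are the lengths of the erased runs just before and just after $t$.

(b) If $0\le t-t'\le W$, then $\tau(t)-\tau(t')\ge t-t'-A$.

(c) We have $x_t=(1-\kappa)\big(d(t)-d(t-W)\big)-\kappa z_t$ and $-A\le x_t\le A/2$.

### B. The blocks

Let $g$ be a maximizer for $\overline\gamma$, let $H=L-3A$, and let $q$ be a multiple of $2A(N+g)H$. Then $q\tau(t)$, $qM$ and $qK/H$ are integers. The *mass* of a set of symbols or positions is its size divided by $q$.

There is one block for each $u\in q^{-1}\mathbb Z$. Its anchor is $y(u)=\min\{t:\tau(t)\ge u\}$, which is unerased by Lemma 2(a). Block $u$ is *active* at time $t$ if
$$\tau(t-W)<u\le\tau(t-W)+M.$$
The $qM$ active blocks each own one symbol of the relay's packet, in increasing order of $u$. We call such a pair $(t,u)$ a *position*. It is

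- a *parity* position if $y(u)\le t-L$;
- a *data* position if $t-L<y(u)\le t$;
- *void* if $y(u)>t$.

The void positions at time $t$ have mass $x_t^+$. The data positions are those with $\tau(t-L)<u\le U_t$, where $U_t=\min\{\tau(t),\tau(t-W)+M\}$. Lemma 2 gives
$$U_t\ge\tau(t)-A,\qquad \ell_t:=U_t-\tau(t-L)\ge L-2A. \tag{3}$$
In particular, a block with anchor $y$ is active in all $N$ slots $y+L,\dots,y+T$.

Each erasure removes blocks of mass $\kappa$ and so saves parity of mass $N\kappa$. The central fact is that this saving pays for all the void positions, for every admissible pattern.

**Lemma 3.** If $E$ is finite and $A$-admissible, then $\sum_t x_t^+\le N\kappa|E|$.

Consequently the data positions keep pace with the source.

**Lemma 4.** If $t_1\le t_2$ are last slots of cells, then
$$\sum_{t_1<t\le t_2}\ell_t\ge K(t_2-t_1)-(A+1)^2.$$

## V. Achievable rate

We now fill the positions causally with messages of $qK$ symbols.

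### A. Source to relay

Split each message into $H$ equal pieces, numbered from $0$, and diagonally interleave a systematic $[H+A,H]$ MDS code. Coordinate $i$ of codeword $c$ is sent at time $c+i$. For $i<H$, this coordinate is piece $i$ of $\mathbf s_{c+i}$.

Unerased messages reach the relay at once. At time $t$ the relay also decodes the codeword that ends at $t$. This recovers at most $A$ pieces of erased messages, all with index between $t-L+2A+1$ and $t$.

Since $L\ge3A(A+1)$, we have $AK/H\le AL/(L-3A)\le A+1$. So the symbols recovered in one slot have mass at most $A+1$, and
$$n_1\le q(K+A+1). \tag{4}$$

### B. Relay to destination

At time $t$ the relay knows $\tau(t')$ for all $t'<\rho(t)$. It does not yet know $\tau(\rho(t))$, because the current cell may not have ended. It fills the packet in four steps.

1. **Parity positions.** A block with anchor $y$ has $L$ data coordinates. Coordinate $j$ is the symbol it carried at time $y+j$, or zero if it was inactive then. In slots $y+L,\dots,y+T$ it sends the parities of these coordinates under a systematic $[W,L]$ MDS code.

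2. **Recovered symbols.** The symbols recovered at time $t$ go into the data positions with the smallest $u$.

3. **Tentative positions.** These are the positions with $u>\tau(\rho(t)-1)$. Each is either void or a data position with anchor $\rho(t)$, and the relay cannot yet tell which. It fills them with symbols of $\mathbf s_{\rho(t)}$ not sent before. When the next cell begins, it learns which were data positions. Every symbol of $\mathbf s_{\rho(t)}$ that did not land in a data position then joins a queue.

4. **Regular positions.** These are the remaining data positions, and they are visited in increasing order of $u$. Position $(t,u)$ removes from the queue a symbol with the smallest message index that is at least $y(u)$. If there is none, it carries zero.

Only messages with nonnegative index join the queue, and ties are broken in a fixed order. Finally, the relay appends the first-hop erasure indicators of slots $t-N,\dots,t$. Thus
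$$n_2=qM+N+1. \tag{5}$$

**Lemma 5.** The four steps are well defined. For every $m\ge0$, every symbol of $\mathbf s_m$ is sent in a data position whose anchor is at most $m$.

**Lemma 6.** The destination recovers $\mathbf s_m$ by time $m+T$.

*Proof of Theorem 2.* The hypotheses imply (2), so the code is $(A,N)$-achievable by Lemma 6. Since $N\ge A+1$, (4) gives $n_1\le qM$. The rate is $qK/(qM+N+1)$, which tends to $K/M=C(T-\overline\gamma,N)$ as $q$ grows. Both MDS codes have length at most $W$, so Reed–Solomon codes over a field of size at least $W$ suffice. ∎

### C. Example

Take $N_1=1$, $N_2=2$ and $T=13$. Then $\gamma=\kappa=1/3$, $M=41/3$ and $K=35/3$.

*Upper bound.* Section III gives $E_1=\{1,16\}$ and $E_2=\{1,2,14,16,28,29\}$, both with period $41$. The only windows with three elements of $E_2$ start in $E_1$. Hence $\mathsf C\le35/41$.

*Code.* Suppose that only slot $1$ is erased. The blocks anchored at slots $0,1,2$ have masses $4/3,\,0,\,4/3$, and every other slot anchors mass $1$. Slots $1$ and $14$ each have void mass $1/3$. The missing block mass $1/3$ saves parity of mass $2/3$, which exactly covers this loss.

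The capacity is therefore $35/41\approx0.8537$. The rate (1) is about $0.8516$, the non-adaptive capacity is about $0.8462$, and a perfect first hop would give about $0.8571$.

## VI. Results

For fixed $N_2>N_1$, each rate above can be expanded as
$$1-\frac{N_2}{T+1}-\frac{\Gamma}{(T+1)^2}+O(T^{-3}).$$
The coefficient $\Gamma$ measures the price of the first hop. It is $N_1N_2$ without adaptation and $N_1(N_1+1)/2$ for (1). For our codes it is $N_2\overline\gamma<(N_1+1)^2/4$, which is always smaller than both.

| $(N_1,N_2)$ | Non-adaptive [5] | Adaptive [7] | Theorem 2 | Limit set by Theorem 1 |
|---|---|---|---|---|
| (1, 2) | 2 | 1 | 2/3 | 2/3 |
| (2, 3) | 6 | 3 | 3/2 | 3/2 |
| (3, 4) | 12 | 6 | 8/3 | 8/3 |
| (3, 5) | 15 | 6 | 20/7 | 5/2 |
| (4, 6) | 24 | 10 | 9/2 | 9/2 |
| (8, 12) | 96 | 36 | 15 | 15 |

*Table I. The coefficient $\Gamma$; smaller is better. The row $(3,5)$ is a case in which the divisibility condition fails.*

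## VII. Extension to Other Networks

### A. Multi-access networks

In the network of [1], two sources reach the relay over links with $N_1\ge N_2$ erasures, and the relay's link has $N_3$. Rates are normalized by the longest packet. For non-adaptive codes, [1] bounds the sum rate by $C(T-N_2,N_3)$. We allow any relay and use sliding windows on all three links.

**Corollary 2.** Compute $\underline\gamma$ and $\overline\gamma$ from the pair $(N_2,N_3)$, and let $T+1\ge N_3+3(N_2+1)^2$. Every code has
$$R_1+R_2\le C(T-\underline\gamma,N_3).$$
The sum rate $C(T-\overline\gamma,N_3)$ can be approached if $N_2<N_3$, or if $N_1=N_2\le N_3+1$.

*Proof.* For the upper bound, erase the same set on both access links and treat the two sources as one in Lemma 1.

If $N_2<N_3$, the second source alone attains the stated rate by Theorem 2. If $N_1=N_2\le N_3+1$, condition (2) holds. Run the code of Section V once for each source and concatenate the relay's two packets. By (4) and (5), the relay's packet is the longest. ∎

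For example, with one erasure per window on every link and $T\ge12$, the sum capacity is exactly $C(T-\tfrac12,1)$.

### B. Multi-hop networks

Consider a chain of $h$ hops with erasure bounds $N_1,\dots,N_h$, and let $A=N_1+\dots+N_{h-1}$. When $A<N_h$, the scheme of [10] has rate $C(T-A,N_h)$.

**Corollary 3.** If $A<N_h$, then Theorems 1 and 2 and Corollary 1 hold for the chain, with $(A,N_h)$ in place of $(N_1,N_2)$.

*Proof.* For achievability, all relays but the last forward packets unchanged, with one extra symbol that flags an earlier loss. The last relay then sees an $A$-admissible erasure set.

For the upper bound, cut each burst of Section III into consecutive pieces. Hop $1$ erases the first $N_1$ slots, hop $2$ the next $N_2$, and so on until the burst ends. Each hop's pattern is admissible. A message generated during a burst cannot affect the last relay before that burst ends, and this is all that the proof of Lemma 1 uses. ∎

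## VIII. Comments and Limitations

Our solution is incomplete in two respects.

First, when no maximizing $g$ divides $N_2$, we do not determine $\gamma$ beyond the stated bounds. The upper bound moves erasures in groups of integer size, and the last group is then incomplete.

Second, Theorem 2 omits fewer than $3(N_1+1)^2$ deadlines for each pair $(N_1,N_2)$. We have not optimized this threshold, but some threshold is needed. For $(N_1,N_2,T)=(1,2,3)$, the formula of Corollary 1 gives $5/11$ and the first-hop bound gives $1/2$. The last proof in the Appendix shows that $\mathsf C\le4/9$, which is below both.

On the practical side, the smallest choice of $q$ gives packets of $O(N_1N_2T^2)$ symbols, of which only $N_2+1$ are header. The construction is meant to establish the limit, and we have not tried to minimize its packet size.

## IX. Conclusion

Beyond an explicit threshold on the deadline, we have bounded the adaptive capacity of the three-node network between two expressions that differ by a ceiling. They coincide for $N_1\le2$ and for infinitely many $N_2$ at each larger $N_1$. The optimal codes protect different messages jointly and let first-hop erasures slow the creation of new blocks. Short deadlines, the non-divisible case, and multi-access networks whose access links are much worse than the relay's link remain open.

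## Appendix

### Proof of Corollary 1

Always $\underline\gamma\le\overline\gamma$, with equality if a maximizer divides $N$. This gives part 1.

The quantity maximized is $g(A+1-g)/(N+g)$. Direct comparison shows that $g=1$ is a maximizer for $A\le2$, and that $g=2$ is one for $A\in\{3,4\}$ and $N>A$. For fixed $A$ and large $N$, the maximizer is the smallest $g$ that maximizes the numerator, namely $\lfloor(A+1)/2\rfloor$. This gives parts 2 and 3.

Any maximizer has $g\le(A+1)/2$, since otherwise $A+1-g$ gives the same numerator and a smaller denominator. Using $\lceil N/g\rceil\le(N+g-1)/g$,
$$\frac{\underline\gamma}{\overline\gamma}\ge1-\frac{g-1}{N+2g-1}\ge1-\frac{A-1}{2(N+A)}.$$
This gives part 4. ∎

### Proof of Lemma 2

The formulas in (a) follow by substitution. The two runs next to an unerased slot lie within $2A+1\le W$ slots, so $b^-+b^+\le A$.

Part (b) holds because every unerased slot has $o_t\ge1$.

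The identity in (c) follows from $M=W-\kappa A$. The lower bound uses $|d|\le A/2$ and $z_t\le A$. For the upper bound, $2d(t)$ is at most the number of erasures in the cell of $t$ up to time $t$. Likewise, $-2d(t-W)$ is at most the number of erasures in the cell of $t-W$ after time $t-W$. These two sets are disjoint and lie in $(t-W,t]$, so together they have at most $A$ elements. ∎

### Proof of Lemma 3

**Step 1: a numerical inequality.** Let $r\ge1$ and $\sigma\ge0$ be integers with $b:=r+\sigma-1\le A$, and let $w=\min(r,\sigma)$. We claim that
$$(1-\kappa)\,r\sigma\le\kappa\big(Nb+w(w-1)\big),\qquad 2(w-1)\le N. \tag{6}$$
The second statement follows from $2w\le A+1$ and (2). The first is trivial if $w=0$. Otherwise $1\le w\le b$, and the definition of $\gamma$ gives
$$r\sigma=w(b+1-w)\le\frac bA\,w(A+1-w)\le\kappa b(N+w).$$
Substituting $bw=r\sigma+w(w-1)$ proves (6).

**Step 2: reduction to one interval.** Since $E$ is finite, $x_t>0$ for only finitely many $t$. Let $J=[t_0,t_1]$ be a maximal interval on which $x_t>0$.

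We have $x_t-x_{t-1}=o_{t-W}-o_t$. By Lemma 2(a), $x_t$ is nondecreasing while $t$ runs through a cell, and nonincreasing while $t-W$ runs through a cell. Hence $t_1$ is the last slot of a cell and $t_0-W$ is the first slot of a cell. Moreover, each cell meets at most one such interval $J$ and at most one translate $J-W$.

Let $n(J)$ be the number of erasures in cells meeting $J$, plus the number in cells meeting $J-W$. Then $\sum_J n(J)\le2|E|$, so it suffices to prove that $2\sum_{t\in J}x_t\le\kappa N\,n(J)$.

Let the first cell meeting $J$ have $r_1$ slots in $J$ and $\sigma_1$ slots before $J$. Let the last cell meeting $J-W$ have $r_2$ slots in $J-W$ and $\sigma_2$ slots after it. These two cells contain $b_i=r_i+\sigma_i-1$ erasures, for $i=1,2$.

All other cells meeting $J$ or $J-W$ lie entirely inside that interval. Let them contain $h_1$ and $h_2$ erasures, respectively. Then $n(J)=b_1+b_2+h_1+h_2$.

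The function $d$ sums to zero over a cell, so
$$\sum_{t\in J}d(t)=\frac{r_1\sigma_1}2,\qquad -\sum_{t\in J}d(t-W)=\frac{r_2\sigma_2}2.$$
By Lemma 2(c), it remains to prove
$$(1-\kappa)(r_1\sigma_1+r_2\sigma_2)\le\kappa\Big(N\,n(J)+2\sum_{t\in J}z_t\Big). \tag{7}$$

**Step 3: lower bounds on $z_t$.** Let $J_1$ be the first $r_1$ slots of $J$ and $J_2$ its last $r_2$ slots. Let $f_1$ count the erasures in $J_1-W$ after its first slot. Let $f_2$ count the erasures in $J_2$ after its first slot. Note that
$$z_t-z_{t-1}=\mathbf 1\{t-W\in E\}-\mathbf 1\{t\in E\}.$$

All slots of $J_1$ after the first are erased, and $z\ge0$ at its end. So $z_t\ge j-f_1$ at the slot $j$ steps before the end of $J_1$. Similarly, all slots of $J_2-W$ after the first are erased. So $z_t\ge j-f_2$ at the slot $j$ steps after the start of $J_2$.

Sum these bounds over $1\le j<w$, and use $z_t\ge0$ elsewhere. Whenever $0\le w\le r_i$ and $2(w-1)\le N$, we obtain
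$$w(w-1)\le Nf_i+2\sum_{t\in J_i}z_t. \tag{8}$$

**Step 4: $J_1$ and $J_2$ are disjoint.** Then $f_1\le h_2$ and $f_2\le h_1$. For $i=1,2$, apply (6) to $(r_i,\sigma_i)$ and then apply (8). Adding the two results gives (7).

**Step 5: $J_1$ and $J_2$ intersect.** Then the first slot $t^*$ of $J_2$ lies in $J_1$. The window $(t^*-W,t^*]$ contains all $b_2$ erasures of the cell that starts at $t^*-W$. It also contains $\sigma_1+|J|-r_2$ erasures of the cell of $t^*$. Admissibility gives
$$\sigma_1+\sigma_2+|J|-1\le A.$$

Write $\{i,i'\}=\{1,2\}$ with $r_i\ge r_{i'}$. Since $r_i\le|J|$, we may apply (6) to the pair $(r_i,\sigma_1+\sigma_2)$, for which $b=b_i+\sigma_{i'}$. Together with (8), this gives
$$(1-\kappa)(r_1\sigma_1+r_2\sigma_2)\le(1-\kappa)\,r_i(\sigma_1+\sigma_2)\le\kappa\Big(N(b_i+\sigma_{i'}+f_i)+2\sum_{t\in J}z_t\Big).$$
Finally, $f_i\le r_{i'}-1+h_{i'}$. Hence $b_i+\sigma_{i'}+f_i\le n(J)$, and (7) follows. ∎

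### Proof of Lemma 4

Put $\Delta=t_2-t_1$ and $n=e(t_1,t_2]$. By definition,
$$\ell_t=M-x_t^+-\big(\tau(t-L)-\tau(t-W)\big). \tag{9}$$

Delete from $E$ all erasures outside the cells that meet $(t_1-W,t_2]$. This does not change $x_t$ for $t_1<t\le t_2$. At most $n+2A$ erasures remain: $n$ after $t_1$, at most $A$ in $(t_1-W,t_1]$, and at most $A$ in the part of one cell before that. By Lemma 3,
$$\sum_{t_1<t\le t_2}x_t^+\le N\kappa(n+2A).$$

For the last term of (9), telescoping gives
$$\sum_{t_1<t\le t_2}\big(\tau(t-L)-\tau(t-W)\big)=\sum_{j=L}^{W-1}\big(\tau(t_2-j)-\tau(t_1-j)\big).$$
For each of these $N$ values of $j$, we have $e(t_1-j,t_2-j]\ge n-A$.

The partial sums of $d$ from the start of a cell lie in $[-(A+1)^2/8,0]$ and return to zero at its end. So the sum of $d$ over any interval has absolute value at most $(A+1)^2/8$. The telescoped sum is therefore at most
$$N\Delta-N\kappa(n-A)+(A+1)^2/4.$$

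Substituting both estimates into (9) gives $\sum\ell_t\ge K\Delta-3N\gamma-(A+1)^2/4$. The lemma follows from $N\gamma\le(A+1)^2/4$. ∎

### Proof of Lemma 5

**Recovered symbols.** At time $t$ they have mass at most $A+1$, so they fit by (3). By Lemma 2(b),
$$\tau(t-L+2A+1)\ge\tau(t-L)+A+1.$$
Their positions therefore have anchors at most $t-L+2A+1$. This is at most the index of their messages. It is also less than $t-A\le\rho(t)$, so these positions are not tentative. The lemma thus holds for erased messages.

**Tentative positions.** At time $t$ they have mass $(x_t+o_{\rho(t)})^+\le A+1$, by Lemma 2. A cell has at most $A+1$ slots, so it uses mass at most $(A+1)^2\le K$ of its message. Step 3 therefore never runs out of symbols.

**A counting claim.** Give each tentative data position the *range* $\{\rho(t)\}$. Give each regular position $(t,u)$ the range $[y(u),\rho(t)-1]$. A queued symbol is eligible for a regular position exactly when its message index lies in that range.

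For a finite set $S$ of nonnegative unerased slots, let $V(S)$ be the mass of the positions whose range meets $S$. We claim that
$$V(S)\ge K|S|. \tag{10}$$

A range has at most $L-1$ elements. So $V$ is additive across any gap of $S$ of size at least $L-1$. We may thus assume that consecutive elements $m<m'$ of $S$ satisfy $m'-m\le L-2$.

*Filling a gap.* Suppose that $p\ge1$ unerased slots $y_p<\dots<y_1$ lie strictly between $m$ and $m'$, and add them to $S$. A newly counted position has its range inside $(m,m')$. Its anchor is therefore some $y_i$, and its time is no later than the end of the cell of $m'$.

From $m+1$ to the end of that cell there are at most $L-2+A\le W$ slots, and hence at most $A$ erasures. So at most $i+1+A$ times are possible for anchor $y_i$, each contributing mass at most $o_{y_i}$. Also $\sum_i(o_{y_i}-1)\le A$ by Lemma 2(a). Since $p\le L-3$, the value of $V$ grows by at most
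$$\sum_{i=1}^p(i+1+A)+A(p+1+A)\le p\Big(\frac L2+2A+A(A+1)\Big)\le pK.$$
The last step uses $K>L-A$ and $L/2\ge\frac32(A+1)^2\ge A^2+4A$. Thus (10) for the enlarged set implies (10) for $S$.

*No gaps.* It remains to treat the set $S$ of all unerased slots in $[m_1,m_2]$, where $m_1$ and $m_2$ are unerased. Let $t_1$ and $t_2$ be the last slots of their cells. Let $\mathcal P$ be the set of data positions with time after $t_1$ and anchor at most $m_2$. Each position of $\mathcal P$ either holds a recovered symbol or has a range containing $\max(y(u),m_1)\in S$.

For $t_1<t\le t_2$, the set $\mathcal P$ contains all data positions at time $t$. At time $t_2+j$ with $1\le j\le L-2A$, inequality (3) and Lemma 2(b) show that it has mass at least
$$\tau(t_2)-A-\tau(t_2+j-L)\ge L-2A-j.$$
With Lemma 4, the mass of $\mathcal P$ is therefore at least
$$K(t_2-t_1)-(A+1)^2+\tfrac12(L-2A)(L-2A-1).$$

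Recovered symbols in $\mathcal P$ come from erased messages with index in $(t_1-L,t_2+L)$. Their mass is at most $K(e(t_1,t_2]+2A)$. Moreover, $|S|=1+t_2-t_1-e(t_1,t_2]$. Using $K\le L$,
$$\begin{aligned}
2\big(V(S)-K|S|\big)&\ge(L-2A)(L-2A-1)-2(A+1)^2-2(2A+1)L\\
&=L(L-8A-3)+2A^2-2A-2.
\end{aligned}$$
This is positive, because (2) gives $L-8A-3\ge3A^2-2A\ge1$. This proves (10).

**The queue is served.** Fix $m^*$, and let $Q$ be the set of symbols of index at most $m^*$ that ever join the queue. Each tentative data position with anchor $m$ carries a distinct symbol of $\mathbf s_m$, which does not join the queue. Subtracting these from both sides of (10) gives Hall's condition. Hence $Q$ can be matched into eligible regular positions.

Visit the regular positions in the relay's order. We maintain a matching of the unsent symbols of $Q$ into unvisited positions.

- Suppose the relay puts no symbol of $Q$ in the current position. Since it prefers small indices, no unsent symbol of $Q$ is eligible there, and the position is unmatched.
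- Suppose it puts there a symbol $a\in Q$ that was matched to a later position $\omega$. Give $\omega$ to the symbol $a'$ matched to the current position, if there is one. This is allowed, because $a'$ is already queued and its index is at least that of $a$.

No position after time $m^*+L-1$ is eligible for a symbol of $Q$. So all of $Q$ has been sent by then. ∎

### Proof of Lemma 6

The second hop never erases $N+1$ consecutive packets. The headers therefore reveal $E$ up to the time of the latest received packet. The destination receives at least one packet in $[m+L-1,m+T]$.

By time $m+T$ it can thus locate the active blocks in every received packet. It also knows the anchors of all blocks anchored at or before $m$. The relay's placement decisions depend only on $E$, so the destination can reproduce them through time $m+L-1$.

By Lemma 5, each symbol of $\mathbf s_m$ is a data coordinate of a block with some anchor $y\le m$. That block's codeword occupies $[y,y+T]$ and loses at most $N$ coordinates. It can therefore be decoded from packets sent by time $y+T\le m+T$. ∎

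### Proof that $\mathsf C\le4/9$ for $(N_1,N_2,T)=(1,2,3)$

As in [8], we bound the redundancy under a periodic pattern. Let the first hop erase slots $3,7,11,\dots$, and let the messages be independent and uniform. Put $R=k/n_2$. Let $h_t(S)$ be the entropy of the relay's packets in the slots $S$ given $\mathbf s_0,\dots,\mathbf s_{t-1}$, measured in packets.

Let $y$ be the first unerased slot at or after $t$. As in Lemma 1, slots before $y$ can be dropped from $S$. Also, $h_t(S)=R+h_{t+1}(S)$ whenever $S$ omits at most two slots of $[y,t+3]$.

Put $\Phi_t=h_t(t+1)+h_t(t+2)+h_t(t+3)$. These two facts and subadditivity give
$$\begin{aligned}
\Phi_3&=3R+h_4(4)+h_4(5)+h_4(6),\\
h_4(4)+h_4(6)&\ge h_4(4,6)=R+h_5(6),\\
h_5(6)+1&\ge h_5(6,8)=2R+h_7(8),\\
h_4(5)+1&\ge h_4(5,7)=2R+h_6(7),\\
h_6(7)+1&\ge h_6(7,9)=R+h_7(9),\\
1&\ge h_7(10).
\end{aligned}$$
Adding them yields $\Phi_3+4\ge9R+\Phi_7$. The same inequality holds in every period, and $0\le\Phi_t\le3$. Hence $R\le4/9$. ∎
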